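# A bounded number of extra floors connects all domino tilings of a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two domino tilings of an $L\times M\times N$ box are connected by flips and trits after adding $K$ floors of vertical dominoes, where $K$ is an absolute constant. We also prove that, for $L,M\ge3$ with $LM$ even, the twist is a complete invariant for flips after adding $O(L+M)$ floors.

## 1. Introduction

A *flip* re-tiles a $2\times2\times1$ block covered by two dominoes. A *trit* re-tiles three pairwise non-parallel dominoes inside a $2\times2\times2$ block. For a tiling $t$ of a box and an even number $H$, let $t^{+H}$ be $t$ with $H$ floors of vertical dominoes added on top.

### Previous results

Milet's thesis [M], based on joint work with Saldanha, constructs the *twist* $\operatorname{Tw}(t)\in\mathbb Z$. It is invariant under flips, and a trit changes it by $\pm1$ according to a translation-invariant sign [M, Theorem 3]. The thesis also proves that flips and trits connect all tilings of a box with two floors [M, Theorem 2]. Whether they do so for every box is the main open question in the subject [HLT, KS]. The best results I know in this direction are the following.

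* Freire, Klivans, Milet and Saldanha [FKMS] proved that two tilings of a box are connected by flips and trits after sufficiently many $5\times5\times5$ refinements. Flips suffice if the twists agree.
* Saldanha [S, Theorems 1 and 2] proved that for $L,M\ge3$ with $LM$ even there is an $H=H(L,M)$ such that $t^{+H}$ and $t'^{+H}$ are connected by flips whenever $\operatorname{Tw}(t)=\operatorname{Tw}(t')$. De Marreiros [dM] extended this to many other bases.
* Hartarsky, Lichev and Toninelli [HLT] proved that every tiling of a box with all sides at least $2$ admits a flip or a trit.

In [S] the number of floors depends on the base, and no estimate is given. The survey [KS] lists as open problems both estimating this number and bounding the number of refinements.

### New results

**Theorem A.** *There is an absolute even constant $K$ such that, for any two tilings $t,t'$ of any $L\times M\times N$ box, $t^{+K}$ and $t'^{+K}$ are connected by flips and trits.*

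**Theorem B.** *There is an absolute constant $C$ with the following property. Let $L,M\ge3$ with $LM$ even, let $N$ be arbitrary, and let $H\ge C(L+M)$ be even. Two tilings $t,t'$ of the $L\times M\times N$ box have the same twist if and only if $t^{+H}$ and $t'^{+H}$ are connected by flips.*

**Corollary C.**

1. *If some side of a box is at least $K/4$, any two of its tilings are connected by flips and trits after one refinement. A bounded number of refinements suffices for all boxes.*
2. *For even $N\ge K$, and with no space added, one flip–trit component contains at least a fraction $3^{-KLM}$ of all tilings.*

The conjecture that $K=0$ works is not proved here, and I have not computed $K$ or $C$.

The proof of Theorem A is self-contained. We remove one domino and move the two resulting holes along a cycle on which $t$ and $t'$ differ. To recover a tiling, we join the holes by a "wire" running through the spare floors. The surrounding tiling forces the wire to climb or descend, so it usually arrives at the wrong height. A two-parameter intermediate value argument, like the one in the mountain-climbing problem, moves both holes so that the heights always match.

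Several ideas are adapted from [S]: reading a tiling floor by floor, sliding vertical floors, reducing to a Hamiltonian path (Lemma 2), and comparing a covering space with a line (end of Section 5). Words modulo commutation are Viennot's heaps [V].

## 2. Tilings as words

Let $D=\{1,\dots,L\}\times\{1,\dots,M\}$. Its elements are *sites*, and all distances are $\ell^1$ distances. The cube $(u,z)\in D\times\mathbb Z$ lies in *floor* $z$. It is black if its coordinate sum is even and white otherwise. We extend each tiling of the box to $D\times\mathbb Z$ by vertical dominoes below floor $1$ and above floor $N$.

"Bounded" and $O(1)$ refer to absolute constants. In each lemma, the constants in the conclusion depend only on those in the hypotheses. Write $t\sim t'$ if flips and trits within the floors $[-O(1),N+O(1)]$ connect $t$ to $t'$. For a fixed constant this is an equivalence relation. Thus **a chain of such equivalences with a common constant needs no further space, however long it is.**

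### Particles and hops

Between floors $z$ and $z+1$, call $u$ *occupied* in either of two cases:

* $(u,z)$ is black and forms a domino with $(u,z+1)$;
* $(u,z)$ is white and does not form a domino with $(u,z+1)$.

Otherwise call $u$ *empty*. Going up a column, the state changes exactly at the cubes not covered by vertical dominoes. It changes from occupied to empty at black cubes, and from empty to occupied at white cubes.

A horizontal domino with its black cube over $u$ and its white cube over $v$ is therefore a *hop* $uv$ of a particle from $u$ to $v$. We call $v$ its *head*. The configurations $\eta_{\rm in}$ below the box and $\eta_{\rm out}$ above it are checkerboards.

A *word* is a finite sequence of hops, called its letters. It is *legal* from a configuration if each hop in turn goes from an occupied site to an empty one. Write $w\equiv w'$ if the words differ by interchanging adjacent letters that have no common site.

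A *schedule* assigns to each letter $uv$ a floor $z$ with $(u,z)$ black. Of two letters with a common site, the earlier must get the lower floor. Tilings correspond to scheduled legal words from $\eta_{\rm in}$ to $\eta_{\rm out}$, up to $\equiv$: place the hops and fill the rest with vertical dominoes.

**Lemma 1.** *Two schedules of such a word in the floors $[a,b]$ give tilings connected by flips within these floors.*

*Proof.* The minimum of two schedules is a schedule, so assume $\sigma\ge\sigma'$. Let $e$ be the first letter with $\sigma(e)>\sigma'(e)$. Earlier letters sharing a site with $e$ lie below floor $\sigma'(e)\le\sigma(e)-2$. So there is a vertical domino directly under each cube of $e$, and two flips lower $e$ by two floors. Repeat. ∎

Consider the following relations, applied only when both sides are legal. In the last three, $a,b,c,d$ are the sites of a unit square in cyclic order.

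$$
\begin{aligned}
&\text{(R1)}\quad (uv)(vu)=\emptyset, &&\text{(R2)}\quad (ab)(cd)=(ad)(cb),\\
&\text{(R3)}\quad (ab)(bc)=(ad)(dc), &&\text{(R4)}\quad (ba)(cb)=(da)(cd).
\end{aligned}
$$

To realize a relation, schedule first the preceding letters, then its own letters, then the following letters. Use one floor for (R2) and two consecutive floors for the others. Then (R1) and (R2) are flips, and (R3) and (R4) are trits. In the last two, the unused site carries the vertical domino. Conversely, every flip or trit changes the word by one such relation, up to $\equiv$.

**Lemma 2.** *On a rectangle, two legal words with the same initial and final configurations are related by $\equiv$ and (R1)–(R4).*

*Proof.* By (R1) and one other relation, a legal hop $ab$ can be replaced by a word on the other three edges of the square $abcd$:

| $c$ | $d$ | replacement |
|---|---|---|
| empty | empty | $(ad)(dc)(cb)$ |
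| occupied | occupied | $(cb)(dc)(ad)$ |
| occupied | empty | $(ad)(cb)(dc)$ |
| empty | occupied | $(dc)(cb)(ad)$ |

Take the Hamiltonian path that snakes through the rows. These replacements push any hop between two rows towards the edge by which the snake joins those rows. So we may assume that all hops lie on the snake. By (R1), it suffices to reduce a closed word to $\emptyset$.

On a path, consecutive legal hops in opposite directions either cancel or have no common site. If no cancellation is possible, we can therefore move all forward hops before all backward hops, and then move the first backward hop to the front. But the word is closed, so some forward hop uses the same edge, and these two do not commute. Hence every nonempty closed word can be shortened. ∎

### Cutting along a surface

Let $h:D\to\mathbb R$ be 1-Lipschitz. A hop in floor $z$ with head $v$ is *below* $h$ if $z<h(v)$.

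If two hops share a site and the higher one is below $h$, then so is the lower one. Indeed, their heads are at distance at most $2$, and at distance $1$ if their floors are consecutive. Thus the hops below $h$ form a prefix of the word, up to $\equiv$.

**Lemma 3.** *Suppose $t$ and $t'$ have all their hops in floors $[-O(1),N+O(1)]$ and differ in boundedly many dominoes. Then $t\sim t'$.*

*Proof.* We may assume that they differ on a single cycle. It lies at distance less than some bounded $r$ from a cube $(u_0,z_0)$. Put $h^\pm(u)=z_0\pm(r-|u-u_0|)_+$. Let $A$ consist of the hops below $h^-$, and $B$ of those not below $h^+$.

The two words are $AwB$ and $Aw'B$, where $w$ and $w'$ have bounded length and lie in a bounded rectangle. Apply Lemma 2 in that rectangle. There are finitely many cases up to translation, so the intermediate words have bounded length.

All of $A$ is lower than floor $z_0$, and none of $B$ is. Raising $B$ by a bounded even amount, using Lemma 1, leaves room to realize the whole derivation. ∎

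Call a word *flat over $h$* if it has a schedule in floors $[-O(1),N+O(1)]$ that puts every letter $uv$ within $O(1)$ of $h(v)$. Each site lies in boundedly many letters of a flat word. A concatenation of boundedly many flat words is flat.

A *splice over $h$* is a legal word $AwB$ from $\eta_{\rm in}$ to $\eta_{\rm out}$ such that:

* $w$ is flat over $h$;
* $A$ has a schedule in $[1,N]$ with floors at most $h+O(1)$;
* $B$ has a schedule in $[1,N]$ with floors at least $h-O(1)$.

Lowering $A$ and raising $B$ schedules the splice in $[-O(1),N+O(1)]$. By Lemma 1, a splice thus determines a tiling up to $\sim$.

Call two words *close* if they become $\equiv$ after boundedly many letters are deleted from each.

**Lemma 4.** *If $AwB$ and $Aw'B$ are splices over $h$, and $w,w'$ are close, then $AwB\sim Aw'B$.*

*Proof.* Take schedules $\sigma,\sigma'$ as above that agree on $A$ and $B$. Identify the undeleted letters of $w$ and $w'$. On these letters $|\sigma-\sigma'|\le c$ for some bounded $c\ge1$.

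Let $E$ be the set of sites of all deleted letters. For a letter $e$ of $Aw'B$, put

$$\theta(e)=\Big(1-\frac{\operatorname{dist}(e,E)}{2c}\Big)_+,\qquad \rho(e)=(1-\theta(e))\,\sigma(e)+\theta(e)\,\sigma'(e).$$

For a deleted letter, $\theta=1$ and $\rho=\sigma'$.

If $e$ precedes $f$ and they share a site, then $\rho(f)-\rho(e)\ge1/2$. When one of them is deleted, this holds because both have $\theta=1$. Otherwise it follows from $|\theta(e)-\theta(f)|\le1/(2c)$.

Call the letters of $w'$ with $\theta>0$ *special*. There are boundedly many, and $\rho=\sigma$ on all other letters. Let $\Phi:\mathbb R\to\mathbb R$ be the continuous function with $\Phi(0)=0$ that has slope $9$ on each interval $[k,k+1]$, $k\in\mathbb Z$, within distance $1$ of the $\rho$-value of a special letter, and slope $1$ elsewhere. Then $\Phi-\mathrm{id}$ is bounded, and $\Phi$ maps integers to integers of the same parity.

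So $\Phi\circ\sigma$ schedules $AwB$. Under $\Phi\circ\rho$, a special letter is at least $4.5$ away from any letter sharing a site with it. Rounding the special letters to the nearest floor of the right parity therefore schedules $Aw'B$.

The two tilings have the same hops, except for boundedly many within $O(1)$ of $h$. In each column, the states can differ only between the lowest and highest of these hops. Hence the tilings differ in boundedly many dominoes, and Lemma 3 applies. ∎

### Transport words

Let $\gamma=(u_0,\dots,u_k)$ be a simple path in $D$, and let $\eta$ be a configuration. The word $\operatorname{Tr}(\gamma,\eta)$ contains each hop $u_{i-1}u_i$ once. At an interior site, the incoming hop precedes the outgoing hop if the site is empty in $\eta$, and follows it otherwise. This determines the word up to $\equiv$.

If $u_0$ is occupied and $u_k$ is empty, this word is legal. Its only net effect is to move a particle from $u_0$ to $u_k$.

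## 3. Closing a pair of holes

A *near-tiling* $m$ tiles all of $D\times\mathbb Z$ except a black hole $(p,z_p)$ and a white hole $(q,z_q)$. We require that it agree with our vertical extension far from the box, and that all its hops and its white hole lie in floors $1,\dots,N$. The black hole removes a particle and the white hole creates one.

For $u\ne p,q$, define $F_u:\mathbb R\to\mathbb R$ as follows.

* If $(u,z)$ is white, $F_u(z)$ is the floor of its partner.
* If $(u,z)$ is black and belongs to a hop, $F_u(z)=z$.
* Elsewhere, interpolate linearly between these values.

The state of $u$ *at level* $\tau\in\mathbb R$ is its state after the hops in floors less than $\tau$. Let $[\tau]_u$ be the integer $z$ such that $(u,z)$ is black and $z-1<\tau\le z+1$.

**Lemma 5.** *The map $F_u$ is continuous and strictly increasing, moves points by at most $1$, and fixes the floor of every hop at $u$. For a neighbour $v$ of $u$,*

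$$[F_u(\tau)]_v=\begin{cases}[\tau]_u+1&\text{if $u$ is empty at level $\tau$},\\ [\tau]_u-1&\text{if $u$ is occupied at level $\tau$}.\end{cases}$$

*Proof.* Let $(u,z)$ be black and consider the levels in $(z-1,z+1]$.

* If its partner is below it, $u$ is empty throughout. Here $F_u(z-1)=z$ and $F_u(z+1)\in\{z+1,z+2\}$.
* If its partner is above it, $u$ is occupied throughout. Here $F_u(z-1)\in\{z-2,z-1\}$ and $F_u(z+1)=z$.
* Otherwise $u$ is occupied on $(z-1,z]$ and empty on $(z,z+1]$. Here $F_u(z)=z$ and $F_u(z\pm1)\in\{z\pm1,z\pm2\}$.

All assertions follow in each case. ∎

Let $R_p$ and $R_q$ be the sets of sites within distance $10$ of $p$ and of $q$. A *wire* for $m$ is a pair $(\gamma,h)$. Here $\gamma=(u_0,\dots,u_k)$ is a simple path from $p$ to $q$ of length $|p-q|+O(1)$, the function $h:D\to\mathbb R$ is 1-Lipschitz, and the following hold.

**(W1)** $h$ is constant on $R_p$ and on $R_q$, with $|h(p)-z_p|\le3$ and $|h(q)-z_q|\le3$.

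**(W2)** All but boundedly many sites $u_i$ are *regular*. This means that $u_i\notin R_p\cup R_q$, that

$$h(u_i)=F_{u_{i-1}}(h(u_{i-1})),\qquad h(u_{i+1})=F_{u_i}(h(u_i)),$$

and that $h(v)=h(u_i)$ for the other neighbours $v$ of $u_i$.

Consider a hop at a regular site $u$, with floor $z$ and head $v$. The maps $F$ at its two sites are strictly increasing and fix $z$. Hence

$$\operatorname{sign}(h(v)-z)=\operatorname{sign}(h(u)-z). \tag{1}$$

Given a wire, put $h^\pm=h\pm(10-\operatorname{dist}(\cdot,\{p,q\}))_+$. These functions are 1-Lipschitz by (W1). Let $A$ consist of the hops below $h^-$, and $B$ of those not below $h^+$.

In its own column, each hole is higher than the hops of $A$ and lower than those of $B$. So $A$ is legal from $\eta_{\rm in}$ to some $\eta^-$, and $B$ is legal from some $\eta^+$ to $\eta_{\rm out}$. There are boundedly many other hops, and each lies inside $R_p$ or inside $R_q$. By (W1),

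$$\text{a hop whose white cube is within distance 4 of a hole is in neither $A$ nor $B$.} \tag{2}$$

A *closure* of the wire is a splice $AwB$ over $h$ in which $w$ uses only sites of $\gamma\cup R_p\cup R_q$ and is close to $\operatorname{Tr}(\gamma,\eta^-)$.

**Lemma 6.** *Every wire has a closure.*

*Proof.* First we show that $h$ stays within $O(1)$ of $[1,N]$ along $\gamma$. At levels outside $[1,N]$, the states of the regular sites follow a checkerboard. By Lemma 5, at such levels $[h(u_i)]_{u_i}$ alternately rises and falls along any run of regular sites. The assertion follows, since there are boundedly many other sites and $h(q)$ is within $3$ of $[1,N]$.

The configurations $\eta^\pm$ agree outside $R_p\cup R_q$ and have equally many particles. If $R_p$ meets $R_q$, then $\gamma$ has bounded length. Take for $w$ any bounded word in $R_p\cup R_q$ from $\eta^-$ to $\eta^+$.

Otherwise $\eta^-$ has one more particle than $\eta^+$ in $R_p$, and one fewer in $R_q$. By a bounded word in these sets, pass to a configuration $\eta$ with $p$ occupied and $q$ empty. Apply $\operatorname{Tr}(\gamma,\eta)$, and then reach $\eta^+$ by another bounded word in these sets. The resulting $w$ is close to $\operatorname{Tr}(\gamma,\eta^-)$.

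It remains to check that $\operatorname{Tr}(\gamma,\eta)$ is flat. By (1), the state in $\eta$ of a regular site $u_i$ is its state at level $h(u_i)$. Within a maximal run of regular sites, give the letter $u_{i-1}u_i$ the floor $[h(u_i)]_{u_i}+1$. This has the right parity, and Lemma 5 says that consecutive letters are in the required order. So each run gives a flat word. Up to $\equiv$, the transport word is a concatenation, in some order, of these boundedly many words and boundedly many single letters. ∎

**Lemma 7.** *Let $(\gamma,h)$ and $(\gamma',h')$ be wires for $m$ and $m'$. Suppose that:*

* *(a) $|h-h'|\le1$;*
* *(b) $\gamma$ and $\gamma'$ have the same directed edges, with boundedly many exceptions;*
* *(c) the white cube of each domino in $m\triangle m'$ is within distance $4$ of a hole of $m$ and of a hole of $m'$;*
* *(d) only boundedly many hops of $m$ at sites of $\gamma$ are below exactly one of $h,h'$.*

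*Then any closures $AwB$ and $A'w'B'$ of the two wires are equivalent under $\sim$.*

*Proof.* Let $A_0$ consist of the hops below $\min(h^-,h'^-)$, and $B_0$ of those not below $\max(h^+,h'^+)$. By (c) and (2), these are the same for $m$ and $m'$. Up to $\equiv$, the closures are

$$A_0\,(XwY)\,B_0\qquad\text{and}\qquad A_0\,(X'w'Y')\,B_0 .$$

By (a), the words $X,Y,X',Y'$ are flat over $h$. Apart from boundedly many letters, $XY$ and $X'Y'$ both consist of the hops of $m$ below exactly one of $h,h'$, in their original order in each column.

By (b) and (d), only boundedly many of their letters share a site with $w$ or $w'$. By (d), $\eta^-$ and $\eta'^-$ differ at boundedly many sites of $\gamma$. Hence the two transport words are close, and so are $w$ and $w'$. It follows that $XwY$ and $X'w'Y'$ are close. Apply Lemma 4. ∎

**Lemma 8.** *Let $t$ be a tiling of the box. Suppose the white cube of each domino in $m\triangle t$ is within distance $4$ of the white hole of $m$. Then every closure of a wire for $m$ is equivalent to $t$.*

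*Proof.* Here $|p-q|\le5$, so $w$ has bounded length. By (2), the word of $t$ is $Aw'B$ with $w'$ flat and of bounded length. Apply Lemma 4. ∎

## 4. Proof of Theorem A

It suffices to prove $t\sim t'$. Indeed, a sequence of moves in floors $[1-K',N+K']$, with $K'$ even, can be translated up by $K'$. Lemma 1 then connects its ends to $t^{+2K'}$ and $t'^{+2K'}$.

We may assume that $t\triangle t'$ is a single cycle $Z$.

### Step 1. Reducing the cycle

Let $\bar b$ denote the partner in $t$ of a black cube $b$. For distinct black cubes, write $b\to b'$ if $b$ is adjacent to $\bar b'$. Such a step has length $2$. So if it changes the height, its horizontal displacement is at most its vertical displacement.

The black cubes of $Z$ form a directed cycle. Choose a longest arc of it, possibly a single point, along which the height is strictly monotone. Let $\kappa=\kappa(Z)\ge1$ be the number of remaining steps. We use induction on $\kappa$. The induction only chains equivalences, so it does not increase the constant.

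Exchanging $t$ and $t'$ reverses the cycle. We may therefore assume that the arc $b_0\to\dots\to b_k$ rises. Write the rest of the cycle as $b_k=c_0\to c_1\to\dots\to c_\kappa=b_0$.

Suppose $\bar b$ is not directly above $b$. Let $b'$ be the partner of the cube directly above $b$. Then $b\to b'$ is a rising step, and $\bar b'$ is not directly above $b'$. On the other hand, if $\bar b$ is directly above $b$, then every step into $b$ falls. The same statements hold upside down.

In $Z$, the step into $b_0$ does not rise, by maximality of the arc. The step into $b_k$ does not fall: it rises if $k>0$, and all steps are level if $k=0$. We therefore obtain infinite paths

$$b_k\to b_{k+1}\to\cdots\quad\text{(rising)},\qquad b_0\to b_{-1}\to\cdots\quad\text{(falling)}.$$

Suppose one of these paths returns to $Z$. Its first return is at some $c_j$ with $0<j<\kappa$. Let $Z_1$ be the alternating cycle that follows the $b_i$ from $b_0$ to this return, and then follows $Z$ from $c_j$ to $c_\kappa$. It lies in the box, and $\kappa(Z_1)\le\kappa-j$.

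The tiling $t_1=t\triangle Z_1$ differs from $t'$ on the cycle $Z_2=Z\triangle Z_1$. Its black cubes, in cyclic order, are:

* $b_l,b_{l-1},\dots,b_k,c_1,\dots,c_{j-1}$, if the return is $b_{l+1}=c_j$ with $l\ge k$;
* $b_{-l},b_{-l+1},\dots,b_k,c_1,\dots,c_{j-1}$, if the return is $b_{-l-1}=c_j$ with $l\ge0$.

In both cases $\kappa(Z_2)\le j$. By induction, $t\sim t_1\sim t'$.

From now on, assume that neither path returns to $Z$.

### Step 2. A rectangle of near-tilings

For $i\in\mathbb Z$ and $1\le j\le\kappa$, take the simple directed path from $c_j$ along $Z$ to $c_\kappa=b_0$, and then along the $b$'s to $b_i$. Remove from $t$ the dominoes covering its black cubes. For each step $b\to b'$, insert the domino $\{b,\bar b'\}$.

The result is a near-tiling $m_{ij}$ with holes $b_i$ and $\bar c_j$. Changing either index by one slides a single domino into the corresponding hole. Moreover, $m_{0,\kappa}$ is $t$ minus one domino, and $m_{k,1}$ is $t'$ minus one domino.

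Let $\Omega=[-I,I]\times[1,\kappa]$, with $I$ a large integer. For $\omega=(s,r)\in\Omega$, let $(p(s),z(s))$ interpolate the points $b_i$ linearly, and let $(q(r),\zeta(r))$ interpolate the points $\bar c_j$. Call $m_{ij}$ *admissible* at $\omega$ if $|i-s|\le1$ and $|j-r|\le1$. Its holes are then within distance $2$ of the interpolated points.

### Step 3. A continuous family of surfaces

Our wire will run along the row of $p$ and then along the column of $q$. Write $p=(p_1,p_2)$ and $q=(q_1,q_2)$, and put $\langle a\rangle=\min(1,\max(0,a))$.

Let $s\in[i,i+1]$, and let $y_i$ be the second coordinate of $b_i$. For $x\in\{1,\dots,L\}$, put

$$\chi_x=\big\langle\min\big(x-\min(p_1,q_1),\ \max(p_1,q_1)-x\big)-20\big\rangle,\qquad \lambda_x=\langle L(s-i)-x+1\rangle,$$

$$G_x=(1-\chi_x)\,\mathrm{id}+\chi_x\big((1-\lambda_x)F_{(x,y_i)}+\lambda_xF_{(x,y_{i+1})}\big).$$

The weight $\chi_x$ vanishes unless $x$ lies between $p_1$ and $q_1$, more than $20$ from both. For such $x$, the maps $F$ are the same for all admissible near-tilings.

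As $s$ runs from $i$ to $i+1$, the weights $\lambda_x$ move the wire from row $y_i$ to row $y_{i+1}$, one value of $x$ at a time. At most one of them is fractional. The value $G_x(\tau)$ is continuous in $(\omega,\tau)$ on all of $\Omega\times\mathbb R$.

Define $\phi$ on $\{1,\dots,L\}$ as follows.

* If $p_1\le q_1$, set $\phi(1)=z(s)$ and $\phi(x+1)=G_x(\phi(x))$.
* If $p_1\ge q_1$, set $\phi(L)=z(s)$ and $\phi(x-1)=G_x(\phi(x))$.

The two definitions agree when $p_1=q_1$. Let $\mu$ be the final value of this recursion.

Define $\psi$ on $\{1,\dots,M\}$ in the same way in the second coordinate. It starts with the value $\mu$ on the side of $p_2$. For $r\in[j,j+1]$, it uses the lines of sites having the same first coordinate as $\bar c_j$ and $\bar c_{j+1}$, with weights $\langle M(r-j)-y+1\rangle$. If $\kappa=1$, there is just one line. Let $\nu$ be the final value of $\psi$. Put

$$h_\omega(x,y)=\phi(x)+\psi(y)-\mu,\qquad f(\omega)=\nu-\zeta(r).$$

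Both depend continuously on $\omega$. The function $h_\omega$ is 1-Lipschitz. It equals $z(s)$ within distance $19$ of $p$, and $\nu$ within distance $19$ of $q$. Counting the nonzero weights $\chi$ gives

$$|\nu-z(s)|\le(|p-q|-39)_+. \tag{3}$$

Now let $f(\omega)=0$, and let $m$ be admissible at $\omega$. Take the sites $(x,y_{i+\lambda_x})$ with $\chi_x=1$ and $\lambda_x\in\{0,1\}$, together with the corresponding sites for $\psi$. They form at most four straight *segments*. These run in order from $p$ to $q$, with bounded gaps between them and at the two ends.

Join the segments to each other and to the sites of the holes by shortest paths, and erase loops. The walk has length $|p-q|+O(1)$, so only boundedly many steps are erased. Call the resulting path $\gamma$.

Near the segments used for $\phi$ we have $\psi=\mu$, and near those used for $\psi$ we have $\phi=\mu$. So all but boundedly many sites of $\gamma$ are regular for $h_\omega$. Since $f(\omega)=0$, condition (W1) also holds. Thus $(\gamma,h_\omega)$ is a wire for $m$, with absolute constants.

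By Lemma 7, the $\sim$-class $\mathcal C(\omega)$ of its closure does not depend on $m$ or on the other choices.

### Step 4. The class $\mathcal C$ is locally constant on $\{f=0\}$

Fix a zero $\omega_0$, and let $m$ be the near-tiling at a nearest integer point. For a nearby zero $\omega$, we have wires $(\gamma_0,h_0)$ and $(\gamma,h)$ for this same $m$.

If $\omega$ is close enough to $\omega_0$, conditions (a) and (b) of Lemma 7 hold. Also, every hop below exactly one of $h_0,h$ is then a *tie*: its floor equals the value of $h_0$ at its head. There may be many ties along the path, so we pass them one at a time.

Call a site *good* if it is regular for both wires and has, in both paths, the same predecessor and successor, all three lying on one segment. All but boundedly many sites of $\gamma_0$ are good.

Call a good site *critical* if it belongs to a tie. Let $v_1,\dots,v_l$ be the critical sites in order, and let $v_a^+$ be the successor of $v_a$. By (1), the tie at $v_a$ has floor $h_0(v_a)$. The map $F_{v_a}$ fixes that floor, so

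$$h_0(v_a^+)=h_0(v_a).$$

Consider the perpendicular bisector of the edge $v_av_a^+$. Since $h_0$ is a function of $x$ plus a function of $y$, it takes equal values at the two ends of *every* edge crossing this line. Let $h_a$ equal $h$ on the side containing $v_a$, and $h_0$ on the other side. Then $h_a$ is 1-Lipschitz. Put also $h_{l+1}=h$.

The line cuts neither $R_p$ nor $R_q$. It separates the good sites up to $v_a$ from the later ones, and all good sites except possibly $v_a,v_a^+$ remain regular. Thus each $(\gamma_0,h_a)$ is a wire, with constants independent of $a$ and $l$.

A hop below exactly one of $h_a,h_{a+1}$ is a tie. If it lies at a good site, that site is critical and lies between $v_a$ and $v_{a+1}^+$. (For $a=0$ or $a=l$, use the corresponding end of the path.) There are at most three such sites, and each site belongs to boundedly many ties.

So condition (d) holds for consecutive wires in the list

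$$(\gamma_0,h_0),\ (\gamma_0,h_1),\ \dots,\ (\gamma_0,h_{l+1}),\ (\gamma,h).$$

Lemma 7 gives $\mathcal C(\omega)=\mathcal C(\omega_0)$.

### Step 5. Crossing the rectangle

For large $I$, (3) shows that $f>0$ on the side $s=I$ and $f<0$ on the side $s=-I$. By the standard crossing property of a rectangle, the zero set contains a connected subset meeting both $r=1$ and $r=\kappa$. When $\kappa=1$, this is the intermediate value theorem. By Step 4, $\mathcal C$ is constant on this subset.

On the side $r=\kappa$, the white hole is adjacent to $b_0$. Each step from $b_i$ to $b_{i+1}$ rises by at least $1$, and by at least its horizontal length. So for $|s|\ge2$,

$$|z(s)-\zeta(\kappa)|\ge\max(1,|p-q|-1).$$

By (3), such a point is not a zero. A zero on this side therefore has an admissible near-tiling $m_{i,\kappa}$ with $|i|\le2$. By Lemma 8, its class $\mathcal C$ is that of $t$.

On the side $r=1$, the white hole is adjacent to $b_k$. The same argument shows that every zero there has $|s-k|<2$ and has the class of $t'$. Hence $t\sim t'$, which proves Theorem A. ∎

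### Proof of Corollary C

(1) Take the longest side as vertical. A refinement replaces each domino by $125$ parallel ones. So the five floors replacing an original floor have identical horizontal dominoes.

Flip the upper four of these floors, in pairs, to vertical dominoes. The remaining hops lie in floors $5z-4$, and Lemma 1 lowers them to floors $z$. This frees $4N$ floors, so Theorem A applies when $4N\ge K$. Any box reaches this size after boundedly many refinements.

(2) Let $Z_N$ be the number of tilings. For $U,V\subseteq D$, let $P_{UV}$ be the number of planar tilings of $D\setminus(U\cup V)$ if $U\cap V=\emptyset$, and zero otherwise. Then $Z_N=(P^N)_{\emptyset\emptyset}$.

The matrix $P$ is symmetric. Its row sums are at most the number of matchings of $D$, which is at most $3^{LM}$. As $N$ and $K$ are even, the spectral theorem gives $Z_N\le3^{KLM}Z_{N-K}$. By Theorem A, the $Z_{N-K}$ tilings of the form $t^{+K}$ lie in one component. ∎

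## 5. Proof of Theorem B

Adding vertical floors does not change the twist, by its defining formula in [M]. So equality of twists is necessary. For sufficiency we use Theorem A and three known results.

* **Twist bound** [M, Theorem 4]. A tiling of an $L\times M\times N$ box satisfies $|\operatorname{Tw}|\le LMN\min(L,M,N)/16$.
* **Regularity** [S, Theorem 1]. Over a rectangle of even area with both sides at least $3$, tilings of equal height and twist are connected by flips after adding enough vertical floors. We use this only for rectangles of bounded size.
* **Routing** [ACG]. Any permutation of an $a\times b$ grid is a product of $O(a+b)$ rounds of disjoint adjacent transpositions.

Put $n=L+M$ and $\ell=\min(L,M)$. All configurations on $D$ now have $LM/2$ particles. The *height* of a word is the least $N$ such that it has a schedule in $[1,N]$. A word is *short* if its height is $O(n)$. By routing, any two configurations are joined by a short word. Write $w^{-1}$ for $w$ run backwards.

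Write $w\approx w'$ if $\equiv$, (R1) and (R2) transform $w$ into $w'$ through short legal words. In that case $AwB$ and $Aw'B$ are connected by flips within $\operatorname{height}(A)+\operatorname{height}(B)+O(n)$ floors. As before, long chains do not increase the constant.

For a closed legal word $w$, let $\operatorname{Tw}(w)$ be the signed number of trits in a derivation of $w$ from $\emptyset$. A derivation exists by Lemma 2. The number is well defined: conjugate $w$ to a closed word at $\eta_{\rm in}$ and realize the derivation in a tall box, where the number is the usual twist. It is additive and invariant under conjugation. The twist bound gives

$$|\operatorname{Tw}(w)|=O(\ell^2n^2)\quad\text{for every short closed word } w. \tag{4}$$

**Lemma 9.** *Let $w,w'$ be closed words at the same configuration, of bounded length and lying in a common bounded rectangle $W$. If their twists agree, then $w\approx w'$.*

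*Proof.* Assume that the sides of $W$ lie between $3$ and a bounded number $d$. We find a bounded rectangle $W'\supseteq W$ that becomes exactly half occupied after boundedly many particles are moved within the components of $D\setminus W$.

Suppose $\ell\ge2d$. Then $D\setminus W$ is connected. Take a $2d\times2d$ square $W'\supseteq W$. If it is more than half occupied, there is a particle in $W'\setminus W$ and an empty site outside $W'$. Move the particle there and repeat. The opposite case is symmetric.

Suppose $\ell<2d$. Enlarge $W$ to the full width of $D$. Its complement then consists of at most two rectangles, made of rows of length $\ell$. As long as one of them has at least $\ell$ particles and one, possibly the same, has at least $\ell$ empty sites, rearrange these into a full row and an empty row at the outer ends, and discard both rows.

The remaining rectangle $W'$ is half occupied. Outside $W$ it has fewer than $2\ell$ particles or fewer than $2\ell$ empty sites, so it is bounded. To give each part of $W'\setminus W$ its required number of particles, only boundedly many particles actually have to move.

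In both cases each move is a transport word of length $O(n)$ avoiding $W$. Their product is short and commutes with $w$ and $w'$, so we may assume that $W'$ is half occupied.

Conjugate by a bounded word that turns $W'$ into a checkerboard, and apply regularity to $W'$. The twists computed in $W'$ and in $D$ agree, since both can be computed by a derivation inside $W'$. There are finitely many cases, so the intermediate words have bounded length. ∎

**Lemma 10.** *There are bounded closed words $g_\eta$ of twist $1$, one at each configuration $\eta$, with the following properties. For every short word $w$ from $\eta$ to $\eta'$, we have $g_\eta w\approx wg_{\eta'}$. If $w'$ arises from $w$ by a trit of sign $\pm1$, then $w'\approx g_\eta^{\pm1}w$.*

*Proof.* Call an edge *mixed* if exactly one of its ends is occupied. A $2\times3$ block containing a mixed edge $e$ holds between one and five particles. They can be rearranged so that some unit square of the block holds one or three particles. Conjugating the loop given by (R3) or (R4), or its inverse, yields a bounded closed word $g(\eta,e)$ of twist $1$ in the block.

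Let $x$ be the hop along $e$, taking $\eta$ to $\eta'$. Let $e'$ be a mixed edge of $\eta'$ at bounded distance from $e$. Lemma 9 gives

$$g(\eta,e)\,x\approx x\,g(\eta',e'). \tag{5}$$

We claim that $g(\eta,e)\approx g(\eta,f)$ for any two mixed edges $e,f$. Split a shortest path from $e$ to $f$ at its mixed edges. This reduces the claim to the case where $e$ and $f$ are joined by a geodesic $u_0,\dots,u_k$ of empty sites, or symmetrically of occupied sites.

If $k\le10$, use Lemma 9. Otherwise let $v$ move the particle at the occupied end of $e$ along the geodesic to $u_{k-5}$. This word avoids the block of $f$. Applying (5) at each hop gives

$$g(\eta,e)\,v\approx v\,g(\eta,f)\equiv g(\eta,f)\,v,$$

and the claim follows on cancelling $v$.

Take $g_\eta$ to be any $g(\eta,e)$. By the claim and (5), it commutes with each hop, and hence with each short word.

Finally, a trit replaces a two-letter subword $x$ by $x'$. By Lemma 9, the loop $x'x^{-1}$ is equivalent to $g^{\pm1}$ at that configuration. This loop can then be moved to the front. ∎

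Write $g=g_{\eta_{\rm in}}$. The next lemma stores large powers of $g$ in few floors.

**Lemma 11.** *For any $J=O(\ell^2n^2)$ there are short closed words $\pi_j$ at $\eta_{\rm in}$, $|j|\le J$, with $\pi_0\approx\emptyset$ and $\pi_{j+1}\approx g\,\pi_j$.*

*Proof.* We first construct such a sequence inside one $\ell\times\ell$ square, with height $O(\ell)$ and at least $c\ell^4$ steps, for an absolute $c>0$. For $\ell<10$, the sequence $\emptyset,\ g(\eta_{\rm in},e)$ will do.

Otherwise put $a=\lfloor\ell/10\rfloor$. By routing, there is a word $v$ of height $O(\ell)$ after which a $3a\times3a$ subsquare has particles exactly at the positions $(2i,2j)$, $0\le i,j<a$, in coordinates based at its corner.

Move these $a^2$ particles simultaneously along a lattice path with $a$ east steps and $a$ north steps. This takes height $O(a)$. Replacing a corner east–north by north–east, one particle at a time, is a sequence of $a^2$ relations (R3) in disjoint unit squares. These trits are translates of each other, so they have the same sign.

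Passing from "east first" to "north first" changes $a^2$ corners. This gives words $x_0,\dots,x_{a^4}$ of height $O(a)$, which we order so that the trits are positive. By Lemma 10, the closed words $vx_jx_0^{-1}v^{-1}$ form the required sequence.

The base contains at least $n/(4\ell)$ disjoint $\ell\times\ell$ squares. Use them side by side, and stack $O(n/\ell)$ such layers. Advancing the factors one at a time gives at least $J$ steps in height $O(n)$. For negative indices, put $\pi_{-j}=\pi_j^{-1}$. ∎

**Proposition 12.** *If $w,w'$ are short legal words with the same ends and $\operatorname{Tw}(w'w^{-1})=0$, then $w\approx w'$.*

*Proof.* After conjugating by a short word, it suffices to show that a short closed word $w_0$ at $\eta_{\rm in}$ of twist $0$ satisfies $w_0\approx\emptyset$.

Theorem A gives short words $w_0,w_1,\dots,w_k=\emptyset$, with consecutive words differing by a flip or a trit. Their twists $T_i$ are $O(\ell^2n^2)$ by (4). Lemmas 10 and 11 give

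$$\pi_{-T_i}\,w_i\approx\pi_{-T_{i+1}}\,w_{i+1}$$

for every $i$. Since $T_0=T_k=0$, the result follows. ∎

### Removing the dependence on $N$

Fix short words $\rho_\eta$ from $\eta_{\rm in}$ to each configuration $\eta$. Define a graph whose vertices are the triples $(\varepsilon,\eta,T)$, with $\varepsilon\in\mathbb Z/2$ and $T\in\mathbb Z$. Each legal word $x$ from $\eta$ to $\eta'$, possibly empty, that fits in one floor of parity $\varepsilon$ gives an edge

$$(\varepsilon,\eta,T)\longrightarrow\big(\varepsilon+1,\ \eta',\ T+\operatorname{Tw}(\rho_\eta\,x\,\rho_{\eta'}^{-1})\big).$$

The word $x^{-1}$ gives the reverse edge. Let $d$ be the graph distance. Tilings of the box give paths of length $N$ from $o=(1,\eta_{\rm in},0)$, and tilings of equal twist have the same endpoint.

By (4), an edge changes $T$ by at most some $\Delta=O(\ell^2n^2)$. Conversely, two vertices whose $T$-coordinates differ by at most $\Delta$ are at distance $O(n)$: use the word $\rho_\eta^{-1}\pi_j\rho_{\eta'}$.

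A *replacement* exchanges a subpath of length $O(n)$ for another path of length $O(n)$ with the same ends. By Proposition 12, it can be realized by flips using $O(n)$ extra floors.

**Claim.** *Two paths $\alpha,\beta$ from $o$ to a vertex $y$, each of length at most $d(o,y)+2$, are connected by replacements through paths of length at most $d(o,y)+O(n)$.*

*Proof.* Regard each path as staying at $y$ after it ends. We first show that $d(\alpha(k),\beta(k))=O(n)$ for every $k$.

Suppose $T(\alpha(k))$ lies between $T(o)$ and $T(y)$. Then some $\beta(k')$ has $T$-coordinate within $\Delta$ of it, and so is within distance $O(n)$ of $\alpha(k)$. Both paths are within $2$ of being geodesic, so $|k-k'|=O(n)$.

Otherwise, either $\alpha$ passes the value $T(y)$ before time $k$, or it passes the value $T(o)$ after time $k$. At that passage it is within $O(n)$ of $y$ or of $o$, respectively. Since $\alpha$ is almost geodesic, $k$ is then within $O(n)$ of an end of the path, and the bound follows again.

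Now consider the path that follows $\beta$ until time $k$, takes a shortest route to $\alpha(k)$, and then follows $\alpha$. It has length at most $d(o,y)+O(n)$. The paths for consecutive values of $k$ differ by a replacement. ∎

Let $y_0=o,y_1,\dots,y_N$ be the path of a tiling $t$, and choose a geodesic $\alpha_k$ from $o$ to each $y_k$. The path $\alpha_k$ followed by the next edge has length at most $d(o,y_{k+1})+2$. By the claim, it can be transformed into $\alpha_{k+1}$.

Doing this for $k=0,\dots,N-1$ transforms $t$ into $\alpha_N$ through paths of length at most $N+O(n)$. A tiling $t'$ with the same twist can be transformed into the same geodesic $\alpha_N$. Together with Lemma 1, this connects $t^{+H}$ to $t'^{+H}$ by flips for every even $H\ge C(L+M)$. This proves Theorem B. ∎
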